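\documentclass[a4paper]{article}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{{\bf Remark}}

\newcommand{\R}{\mathbb R}
\newcommand{\taubar}{{\bar\tau}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{A short existence proof for $L^2$-valued thermodynamic entropy
solutions of the quasilinear wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Marchesani and Olla: the equations of
isothermal elasticity on an interval, with one end fixed and a prescribed
tension at the other, have finite energy weak solutions that obey the Clausius
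inequality and the Lax entropy condition. The original proof invokes Shearer's
reduction of Young measures with unbounded support. Here the reduction is
proved directly. We combine two oscillating entropies of nearby high
frequencies so that their mean vanishes, and Tartar's equation then says that
a square has integral zero. At low frequency, entropies of the same form rule
out concentration of energy. As a result a subsequence of the viscous
approximations converges strongly in $L^2$, which gives the Lax condition for
all convex entropies of at most quadratic growth.

\medskip\noindent
Keywords: quasilinear wave equation, boundary conditions, vanishing viscosity,
compensated compactness, Young measures, Clausius inequality.\\
Mathematics Subject Classification numbers: 35L65, 35L50, 35D30
\end{abstract}

\section{Introduction}\label{sec:intro}

Large weak solutions of systems of two conservation laws are commonly built by
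vanishing viscosity and compensated compactness. The hard step is to show that
the Young measure of the approximations is a Dirac mass. DiPerna \cite{DiPerna}
did this for uniformly bounded approximations, and Lin \cite{Lin} and Shearer
\cite{Shearer} did it for one-dimensional elasticity under integral bounds
alone. Marchesani and Olla \cite{MO} used Shearer's result to solve an
initial-boundary value problem with data of finite energy.

This paper gives a new proof of their theorem, in which the hard step becomes
a short computation. The problem is
\begin{equation}\label{eq:system}
\begin{cases}
r_t-p_x=0\\
p_t-\tau(r)_x=0
\end{cases}
\qquad\text{in } Q_T:=[0,T]\times[0,1],
\end{equation}
where $T<\infty$ is arbitrary, together with
\begin{equation}\label{eq:data}
p(t,0)=0,\qquad \tau(r(t,1))=\taubar(t),\qquad (r,p)(0,\cdot)=u_0=(r_0,p_0).
\end{equation}
Here $r$ is the strain and $p$ the velocity of an elastic bar kept at constant
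temperature. The left end is held in place and the right end is pulled with
tension $\taubar(t)$. The $L^2$ setting comes from the hydrodynamic limit of
anharmonic chains, where only the energy is controlled \cite{MOhydro}.

Following \cite{MO}, we call $\bar u=(\bar r,\bar p)$ a \emph{weak solution}
if, for every $t\in[0,T]$,
\begin{align}
\int_0^1(\varphi\bar r)(t,x)\,dx-\int_0^1\varphi(0,x)r_0\,dx
&=\int_0^t\!\!\int_0^1(\varphi_s\bar r-\varphi_x\bar p)\,dx\,ds,
\label{eq:weakr}\\
\int_0^1(\psi\bar p)(t,x)\,dx-\int_0^1\psi(0,x)p_0\,dx
&=\int_0^t\!\!\int_0^1(\psi_s\bar p-\psi_x\tau(\bar r))\,dx\,ds\notag\\
&\qquad+\int_0^t\psi(s,1)\taubar(s)\,ds
\label{eq:weakp}
\end{align}
whenever $\varphi,\psi\in C^1(Q_T)$ and $\varphi(\cdot,1)=\psi(\cdot,0)=0$.
Fix a primitive $F$ of $\tau$. The \emph{free energy} of a profile $u=(r,p)$ is
\begin{equation}
\mathcal F(u):=\int_0^1\Big(\frac{p^2}2+F(r)\Big)dx .
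\end{equation}
In terms of the length $L(t):=\int_0^1\bar r(t,x)\,dx$ of the bar, the
\emph{work} of the tension is
\begin{equation}\label{eq:work}
W(t):=\taubar(t)L(t)-\taubar(0)L(0)-\int_0^t\taubar'(s)L(s)\,ds .
\end{equation}
A \emph{thermodynamic entropy solution} is a weak solution that obeys the
\emph{Clausius inequality}
\begin{equation}\label{eq:clausius}
\mathcal F(\bar u(t))-\mathcal F(u_0)\le W(t)\qquad\text{for all }t\in[0,T].
\end{equation}

We keep the viscous approximation of \cite{MO}, with its mixed Dirichlet and
Neumann conditions. The energy estimate in Section~\ref{sec:viscous} and the
limit in Section~\ref{sec:limit} also follow that paper in substance, although
its Green function estimates are not needed. The new arguments are in
Sections~\ref{sec:young} and~\ref{sec:lax}. Beyond textbook analysis we quote
only the existence of Young measures, Murat's lemma and the div-curl lemma,
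none of which involves $\tau$.

\subsection{Earlier proofs and the new argument}

Tartar's equation \cite{Tartar} is a quadratic constraint on the Young measure,
one for any two entropy pairs. DiPerna tested it on Lax's entropies
\cite{Lax}, which behave like $e^{kw}$, with $w$ a Riemann invariant and $k$
real and large. These concentrate on an edge of the support of the measure,
and genuine nonlinearity appears in the term of order $1/k$. Serre
\cite{Serre} used instead entropies supported in half-planes, and singular
entropies of this kind underlie the kinetic formulation of Perthame and
Tzavaras \cite{PT}. For unbounded supports, Lin \cite{Lin} works with Lax
entropies, while Shearer \cite{Shearer} obtains half-plane entropies from a
Goursat problem; see also \cite{Gripenberg,SerreShearer}. The proof in
\cite{MO} quotes Lemma~2 of \cite{Shearer} for global bounds on these
entropies, and Lemmas~4--7 of that paper for the reduction to a point.

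We use Lax's expansion with an imaginary exponent. The entropies
$\eta_k=e^{ikp}f_k(r)$ solve an ordinary differential equation, are bounded,
and behave like $(\tau')^{-1/4}e^{ikw}$. For fixed $s$, some nontrivial
combination $\eta=\alpha\eta_k+\beta\eta_{k+s}$ has mean zero under the Young
measure $\nu$. For the real and imaginary parts of $\eta$, one side of Tartar's
equation is then zero. As $k\to\infty$, the term of order $1/k$ on the other
side gives
\[
\int\frac{\tau''}{(\tau')^{3/2}}\,\big|\alpha+\beta e^{isw}\big|^2\,d\nu=0 .
\]
So $e^{isw}$ is constant on the whole support of $\nu$. There is no Goursat
problem to solve and no edge of the support to examine, and bounded and
unbounded supports are treated together.

Several ingredients are classical. Building entropies by Fourier analysis in
the velocity is a known device: it is used in \cite{ChenLeFloch} and, to our
recollection, in \cite{Shearer} alongside the half-plane entropies.
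Lemma~\ref{lem:sonin} uses Sonin's function \cite[\S7.31]{Szego}, and
Lemma~\ref{lem:wkb} is a form of the Liouville--Green approximation
\cite[Ch.~6]{Olver}. The propagation of integrability by convex entropies, used
in Section~\ref{sec:lax}, goes back to Dafermos \cite{Dafermos87}. What we
believe to be new is the two-frequency argument of Proposition~\ref{prop:dirac}
and the construction in Lemma~\ref{lem:low}.

\section{The hyperbolic system and the existence theorem}\label{sec:theorem}

We assume that $u_0\in L^2(0,1)^2$, that $\taubar$ is smooth, and that
$\tau\in C^3(\R)$ satisfies
\begin{itemize}
\item[($\tau$-i)] $0<c_1\le\tau'\le c_2$ for two constants $c_1,c_2$;
\item[($\tau$-ii)] $\tau''$ has no zero;
\item[($\tau$-iii)] $\tau''$ and $\tau'''$ are bounded.
\end{itemize}
In particular $\tau'$ is monotone and bounded, so $\tau''\in L^1(\R)$.

\begin{defn}
An entropy pair consists of two differentiable functions $\eta,q$ of
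$u=(r,p)\in\R^2$ with
\begin{equation}\label{eq:pair}
q_p=-\eta_r,\qquad q_r=-\tau'(r)\,\eta_p .
\end{equation}
\end{defn}

\begin{theorem}[{\cite[Theorem 2.1]{MO}}]\label{th:main}
Problem \eqref{eq:system}--\eqref{eq:data} has a weak solution
$\bar u\in L^\infty(0,T;L^2(0,1)^2)$ with $\bar u(0)=u_0$ that obeys the
Clausius inequality \eqref{eq:clausius}. It also obeys the Lax entropy
condition: for every entropy pair with $\eta$ convex and of at most quadratic
growth,
\begin{equation}\label{eq:lax}
\eta(\bar u)_t+q(\bar u)_x\le0\qquad\text{in }\mathcal D'((0,T)\times(0,1)).
\end{equation}
\end{theorem}

\begin{rem}
(i) In \cite{MO} it is also assumed that $\tau'',\tau'''\in L^2(\R)$, that
$\taubar$ is eventually constant and that $u_0$ is compatible with the boundary
conditions. We do not use these assumptions.

(ii) Section~6 of \cite{MO} prints \eqref{eq:lax} with the opposite sign. This
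is a misprint, since the identity from which it is derived there,
\eqref{eq:production} below, gives the usual sign.
\end{rem}

We write $b(t):=\tau^{-1}(\taubar(t))$ for the strain prescribed at $x=1$.
Constants $C$ may depend on $\tau$, $\taubar$, $T$ and the initial data, but
never on the viscosity $\delta$ or the frequency $k$.

\section{Viscous solutions and the energy estimate}\label{sec:viscous}

Let $\delta$ run through a positive sequence tending to $0$. Choose
$u_0^\delta=(r_0^\delta,p_0^\delta)\in H^1(0,1)^2$ with $r_0^\delta(1)=b(0)$,
$p_0^\delta(0)=0$ and $u_0^\delta\to u_0$ in $L^2$. The approximate problem is
\begin{equation}\label{eq:viscous}
\begin{cases}
r^\delta_t-p^\delta_x=\delta r^\delta_{xx}\\
p^\delta_t-\tau(r^\delta)_x=\delta p^\delta_{xx}
\end{cases}
\qquad u^\delta(0)=u_0^\delta,
\end{equation}
with
\begin{equation}\label{eq:bc}
p^\delta=r^\delta_x=0\ \text{ at }x=0,\qquad\quad
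r^\delta-b=p^\delta_x=0\ \text{ at }x=1 .
\end{equation}
Classical solutions are constructed in \cite{AM}. The following standard fact
is enough here.

\begin{lem}
Problem \eqref{eq:viscous}--\eqref{eq:bc} has a solution
$u^\delta\in C([0,T];H^1)$ with $u^\delta_t,u^\delta_{xx}\in L^2(Q_T)$.
\end{lem}

\begin{proof}
On $H=L^2(0,1)^2$ let $\Lambda=-\partial_x^2$, with the boundary conditions
$v_1(1)=v_2(0)=0$ and $\partial_xv_1(0)=\partial_xv_2(1)=0$. This operator is
self-adjoint and positive. Its form domain is
$V=\{v\in H^1(0,1)^2:v_1(1)=v_2(0)=0\}$, with norm $\|v_x\|_H$, and
$\|e^{-\delta t\Lambda}\|_{H\to V}\le(\delta t)^{-1/2}$. For
$v=(r^\delta-b,p^\delta)$ the problem reads
\[
v_t+\delta\Lambda v=N(t,v):=
\big(\partial_xv_2-b',\ \tau'(v_1+b)\,\partial_xv_1\big),\qquad v(0)\in V.
\]
Since $V\subset L^\infty$, the map $N:[0,T]\times V\to H$ is Lipschitz on
bounded sets. Duhamel's formula and the contraction principle give a local
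solution, continuous with values in $V$. It extends to $[0,T]$ because
$\|N(t,v)\|_H\le C(1+\|v\|_V)$. Squaring the equation in each eigenmode of
$\Lambda$ and summing gives
$\int_0^T(\|v_t\|_H^2+\delta^2\|\Lambda v\|_H^2)\,dt
\le\delta\|v(0)\|_V^2+\int_0^T\|N\|_H^2\,dt$.
\end{proof}

Each $u^\delta$ is bounded and lies in $H^1(Q_T)$, so the chain rule applies.
For a $C^1$ entropy pair it gives the first equality in
\begin{equation}\label{eq:production}
\eta(u^\delta)_t+q(u^\delta)_x
=\delta\,\nabla\eta\cdot u^\delta_{xx}
=\delta\,(\nabla\eta\cdot u^\delta_x)_x-\delta\,D^2\eta[u^\delta_x],
\end{equation}
and the second holds if $\eta\in C^2$. Here $\nabla\eta$ and $D^2\eta[\,\cdot\,]$
are the gradient and the Hessian form in $(r,p)$, evaluated at $u^\delta$.

Since $b$ depends on time, we also need entropies that do. Call
$\eta,q\in C^2([0,T]\times\R^2)$ an \emph{adapted pair} if they form an entropy
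pair for each $t$ and
\[
\eta_p=q=0\ \text{ on }\{p=0\},\qquad\quad\eta_r=q=0\ \text{ on }\{r=b(t)\}.
\]
By \eqref{eq:bc}, the total flux $q-\delta\nabla\eta\cdot u^\delta_x$ of an
adapted pair vanishes at $x=0$ and at $x=1$. Writing $\dot\eta$ for the time
derivative at fixed $(r,p)$, we obtain from \eqref{eq:production}
\begin{equation}\label{eq:balance}
\frac d{dt}\int_0^1\eta(t,u^\delta)\,dx+\delta\int_0^1D^2\eta[u^\delta_x]\,dx
=\int_0^1\dot\eta(t,u^\delta)\,dx .
\end{equation}
The basic adapted pair is the free energy relative to the state $(b,0)$:
\begin{equation}\label{eq:E}
E:=\frac{p^2}2+F(r)-F(b)-\taubar\,(r-b),\qquad J:=-p\,(\tau(r)-\taubar).
\end{equation}
By ($\tau$-i), $E$ is comparable to $(r-b)^2+p^2$. Moreover
\begin{equation}\label{eq:Eder}
D^2E[\xi]=\tau'(r)\xi_1^2+\xi_2^2,\qquad\dot E=-\taubar'\,(r-b).
\end{equation}

\begin{theorem}[Energy estimate]\label{th:energy}
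For all $\delta$,
\[
\sup_{t\le T}\int_0^1|u^\delta(t,x)|^2dx
+\delta\int_{Q_T}|u^\delta_x|^2\,dx\,dt\le C .
\]
\end{theorem}

\begin{proof}
Take $\eta=E$ in \eqref{eq:balance}, note that $|\dot E|\le C(1+E)$, and use
Gronwall's lemma.
\end{proof}

\begin{cor}\label{cor:clausius}
Define $W^\delta$ by \eqref{eq:work}, with $L^\delta=\int_0^1r^\delta dx$ in
place of $L$. Then
$\mathcal F(u^\delta(t))-\mathcal F(u_0^\delta)\le W^\delta(t)$ for all
$t\in[0,T]$.
\end{cor}

\begin{proof}
We have $\int_0^1E\,dx=\mathcal F(u^\delta)-\taubar L^\delta+\taubar b-F(b)$ and
$(\taubar b-F(b))'=\taubar'b$. So \eqref{eq:balance} gives
$(\mathcal F(u^\delta)-\taubar L^\delta)'\le-\taubar'L^\delta$, which we
integrate in time.
\end{proof}

\section{Oscillating entropies and compensated compactness}\label{sec:young}

The aim of this section is the strong convergence of a subsequence of
$u^\delta$. Entropies may now be complex valued, and $^*$ denotes complex
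conjugation. Separating variables in \eqref{eq:pair} leads to
\begin{equation}\label{eq:ode}
f''+k^2\tau'(r)f=0,\qquad k>0 .
\end{equation}

\begin{lem}\label{lem:sonin}
Let $f$ solve \eqref{eq:ode} and put $S_f:=|f|^2+|f'|^2/(k^2\tau')$. Then
\begin{equation}\label{eq:sonin}
S_f'=-\frac{\tau''\,|f'|^2}{k^2(\tau')^2},\qquad\quad
\sup_\R S_f\le\frac{c_2}{c_1}\,\inf_\R S_f .
\end{equation}
For $\sigma=\pm1$, the functions
\begin{equation}\label{eq:separated}
\eta=e^{i\sigma kp}f(r),\qquad q=\frac{i\sigma}k\,e^{i\sigma kp}f'(r)
\end{equation}
form an entropy pair, and $\eta$, $q$, $\nabla\eta$, $D^2\eta$ are bounded on
$\R^2$.
\end{lem}

\begin{proof}
The formula for $S_f'$ and the relations \eqref{eq:pair} follow from
\eqref{eq:ode} by differentiation. Thus $|S_f'|\le|(\log\tau')'|\,S_f$. The
monotone function $\log\tau'$ has total variation at most $\log(c_2/c_1)$, which
gives the inequality in \eqref{eq:sonin}. Hence $f$ and $f'$ are bounded, and so
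is $f''$ by \eqref{eq:ode}.
\end{proof}

Set
\[
c:=\sqrt{\tau'},\qquad z(r):=\int_0^rc(\rho)\,d\rho,\qquad a:=c^{-1/2}.
\]
The Riemann invariants are $z(r)\pm p$. By ($\tau$-i) and ($\tau$-iii), the
functions $a$, $1/a$, $a'$ and $a''$ are bounded. For $k\ge1$ let $f_k$ be the
solution of \eqref{eq:ode} that has the same value and derivative at $r=0$ as
$\phi_k:=ae^{ikz}$. Define its amplitude $A_k$ by $f_k=A_ke^{ikz}$.

\begin{lem}\label{lem:wkb}
We have $|A_k|\le C$ and $|A_k'|\le C(1+|r|)$. As $k\to\infty$, $A_k\to a$ and
$A_k'\to a'$ pointwise.
\end{lem}

\begin{proof}
Since $S_{f_k}(0)\le C$, Lemma~\ref{lem:sonin} gives $|A_k|\le C$. From $a^2c=1$
we get $\phi_k''+k^2\tau'\phi_k=a''e^{ikz}$. The Wronskian
$\omega_k:=f_k'\phi_k-f_k\phi_k'$ therefore satisfies $\omega_k(0)=0$ and
\begin{equation}\label{eq:wronskian}
\omega_k'=-a''A_k\,e^{2ikz},\qquad\quad
\Big(\frac{A_k}a\Big)'=\frac{\omega_k}{\phi_k^2}
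=\frac i{2k}\,\omega_k\,\big(e^{-2ikz}\big)' .
\end{equation}
The first identity gives $|\omega_k'|\le C$ and $|\omega_k|\le C|r|$.
Integrating the second by parts from $0$, where $A_k=a$, we find
$|A_k-a|\le C|r|/k$. Returning to the first,
\[
\omega_k(r)=-\int_0^ra\,a''e^{2ikz}\,d\rho+O(r^2/k)\longrightarrow0
\]
by the Riemann--Lebesgue lemma in the variable $z$. Both claims about $A_k'$ now
follow from $A_k'=(a'/a)A_k+a\,\omega_k/\phi_k^2$.
\end{proof}

Let $(\eta_k^\sigma,q_k^\sigma)$ be the pair \eqref{eq:separated} with $f=f_k$.
In terms of $w=z(r)+\sigma p$,
\begin{equation}\label{eq:etak}
\eta_k^\sigma=e^{ikw}A_k,\qquad\quad
\sigma q_k^\sigma+c\,\eta_k^\sigma=\frac ik\,e^{ikw}A_k' .
\end{equation}
Let $\mathcal E$ be the complex linear span of these pairs, over $\sigma=\pm1$
and rational $k\ge1$.

We use three general results, stated on the interior of $Q_T$. We write
$\langle G,\nu\rangle=\int G\,d\nu$.
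\begin{itemize}
\item \emph{Young measures} (\cite{Ball}, \cite[\S3]{Muller}). A bounded
sequence $u^n$ in $L^2(Q_T)^2$ has a subsequence with the following property.
There is a measurable family of probability measures $\nu_{t,x}$ on $\R^2$, with
finite second moment for a.e.\ $(t,x)$, such that
$G(u^n)\to\langle G,\nu_{t,x}\rangle$ weakly-$*$ in $L^\infty$ for all bounded
continuous $G$. If $\nu_{t,x}$ is a.e.\ the Dirac mass at a point $\bar u(t,x)$,
the subsequence converges to $\bar u$ in measure.
\item \emph{Murat's lemma} (\cite{Murat81}, \cite[Lemma 16.2.2]{Dafermos}).
Suppose that a sequence is bounded in $W^{-1,m}$ for some $m>2$, and is the sum
of a precompact sequence in $H^{-1}$ and a bounded sequence in $L^1$. Then it is
precompact in $H^{-1}_{\rm loc}$.
\item \emph{The div-curl lemma} (\cite{Murat78,Tartar},
\cite[Theorem 16.2.1]{Dafermos}). For $j=1,2$, suppose that
$(X_j^n,Y_j^n)\to(X_j,Y_j)$ weakly in $L^2$ and that
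$\partial_tX_j^n+\partial_xY_j^n$ is precompact in $H^{-1}_{\rm loc}$. Then
$X_1^nY_2^n-X_2^nY_1^n\to X_1Y_2-X_2Y_1$ in distributions.
\end{itemize}
By Theorem~\ref{th:energy} we may pass to a subsequence along which $u^\delta$
has a Young measure $\nu_{t,x}$. We keep this subsequence from now on.

\begin{lem}[Tartar's equation]\label{lem:tartar}
For a.e.\ $(t,x)$, the measure $\nu=\nu_{t,x}$ satisfies
\begin{equation}\label{eq:tartar}
\langle\im(\eta^*q),\nu\rangle
=\im\big(\langle\eta,\nu\rangle^*\langle q,\nu\rangle\big)
\qquad\text{for all }(\eta,q)\in\mathcal E .
\end{equation}
\end{lem}

\begin{proof}
Apply \eqref{eq:production} to the real or imaginary part of a pair
$(\eta_k^\sigma,q_k^\sigma)$. By Lemma~\ref{lem:sonin} and
Theorem~\ref{th:energy}, the term $\delta(\nabla\eta\cdot u^\delta_x)_x$ tends to
$0$ in $H^{-1}$, the term $\delta D^2\eta[u^\delta_x]$ is bounded in $L^1$, and
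the left side is bounded in $W^{-1,\infty}$. For any two such real pairs, Murat's
lemma and the div-curl lemma give
\[
\langle\eta_1q_2-\eta_2q_1,\nu\rangle
=\langle\eta_1,\nu\rangle\langle q_2,\nu\rangle
-\langle\eta_2,\nu\rangle\langle q_1,\nu\rangle
\]
for a.e.\ $(t,x)$. As $k$ is rational, one null set serves for all these pairs.
Outside it, the identity extends by bilinearity to their real span. For the real
and imaginary parts of an element of $\mathcal E$ it is \eqref{eq:tartar}.
\end{proof}

The next proposition is the main step of the paper.

\begin{prop}\label{prop:dirac}
A probability measure $\nu$ on $\R^2$ that satisfies
$\langle|r|,\nu\rangle<\infty$ and \eqref{eq:tartar} is a Dirac mass.
\end{prop}

\begin{proof}
Fix $\sigma=\pm1$ and a rational $s>0$, and let $w=z(r)+\sigma p$. Any two
complex numbers are linearly dependent over $\mathbb C$. So for each integer
$k\ge1$ there are $\alpha_k,\beta_k\in\mathbb C$ with
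$|\alpha_k|^2+|\beta_k|^2=1$ such that
\[
(\eta,q):=\alpha_k\,(\eta_k^\sigma,q_k^\sigma)
+\beta_k\,(\eta_{k+s}^\sigma,q_{k+s}^\sigma)
\qquad\text{satisfies}\qquad\langle\eta,\nu\rangle=0 .
\]
By \eqref{eq:tartar}, $\im(\eta^*q)$ has integral zero. Since $c|\eta|^2$ is
real, \eqref{eq:etak} gives
\begin{align*}
\sigma k\im(\eta^*q)&=k\im\big(\eta^*(\sigma q+c\eta)\big)\\
&=\re\Big[\big(\alpha_kA_k+\beta_ke^{isw}A_{k+s}\big)^*
\Big(\alpha_kA_k'+\frac k{k+s}\,\beta_ke^{isw}A_{k+s}'\Big)\Big].
\end{align*}
Let $k\to\infty$ along a subsequence on which $(\alpha_k,\beta_k)$ tends to a
unit vector $(\alpha,\beta)$. By Lemma~\ref{lem:wkb} the last expression is
bounded by $C(1+|r|)$ and converges pointwise. Dominated convergence yields
\begin{equation}\label{eq:square}
\int a\,a'\,\big|\alpha+\beta e^{isw}\big|^2\,d\nu=0 .
\end{equation}
By ($\tau$-ii), $aa'=-\tau''/(4c^3)$ has a strict constant sign. Hence
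$\alpha+\beta e^{isw}=0$ on the support of $\nu$. This forces $\beta\ne0$, so
$e^{isw}$ is constant there.

Taking $s=1/n$, we see that two values of $w$ on the support differ by an element
of $2\pi n\mathbb Z$ for every $n\ge1$, so they are equal. Thus both $z(r)+p$ and
$z(r)-p$ are constant on the support. As $z$ is strictly increasing, the support
is one point.
\end{proof}

It follows that $u^\delta$ converges in measure. Together with
Theorem~\ref{th:energy} this gives the following.

\begin{cor}\label{cor:strong}
There is $\bar u\in L^2(Q_T)^2$ such that $u^\delta\to\bar u$ in measure and in
$L^m(Q_T)^2$ for $1\le m<2$.
\end{cor}

\section{Proof of Theorem \ref{th:main}: the equations and the Clausius
inequality}\label{sec:limit}

Let $\varphi,\psi$ be as in \eqref{eq:weakr}--\eqref{eq:weakp}. We multiply
\eqref{eq:viscous} by them and integrate by parts, using \eqref{eq:bc}. For every
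$t\in[0,T]$,
\begin{equation}\label{eq:weakdelta}
\begin{split}
\Big[\int_0^1\varphi r^\delta dx\Big]_0^t
&=\int_0^t\!\!\int_0^1\big(\varphi_sr^\delta
-\varphi_x(p^\delta+\delta r^\delta_x)\big)\,dx\,ds,\\
\Big[\int_0^1\psi p^\delta dx\Big]_0^t
&=\int_0^t\!\!\int_0^1\big(\psi_sp^\delta
-\psi_x(\tau(r^\delta)+\delta p^\delta_x)\big)\,dx\,ds
+\int_0^t\psi(s,1)\taubar\,ds .
\end{split}
\end{equation}
By Theorem~\ref{th:energy}, $\delta u^\delta_x\to0$ in $L^2(Q_T)$. By
Corollary~\ref{cor:strong} and ($\tau$-i), $u^\delta\to\bar u$ and
$\tau(r^\delta)\to\tau(\bar r)$ in $L^1(Q_T)$. So for every $t$ the right sides
of \eqref{eq:weakdelta} converge to those of \eqref{eq:weakr} and
\eqref{eq:weakp}.

First take $\varphi,\psi\in C_c^\infty(0,1)$ independent of time. Such functions
are dense in $L^2(0,1)$, and $u^\delta(t)$ is bounded in $L^2$ uniformly in $t$
and $\delta$. Hence $u^\delta(t)$ has a weak limit in $L^2$ for \emph{every} $t$.
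By Corollary~\ref{cor:strong} this limit equals $\bar u(t)$ for a.e.\ $t$. After
changing $\bar u$ on a null set of times we therefore have
\begin{equation}\label{eq:everyt}
u^\delta(t)\rightharpoonup\bar u(t)\quad\text{in }L^2(0,1)^2
\qquad\text{for all }t\in[0,T].
\end{equation}
In particular $\bar u(0)=u_0$ and $\sup_t\|\bar u(t)\|_{L^2}\le C$. For general
$\varphi,\psi$, the left sides of \eqref{eq:weakdelta} now converge to those of
\eqref{eq:weakr} and \eqref{eq:weakp}. Thus $\bar u$ is a weak solution.

By \eqref{eq:everyt}, $L^\delta\to L$ pointwise and boundedly on $[0,T]$, so
$W^\delta(t)\to W(t)$. The functional $\mathcal F$ is convex and continuous on
$L^2$, hence weakly lower semicontinuous. Corollary~\ref{cor:clausius} then gives,
for every $t$,
\[
\mathcal F(\bar u(t))\le\liminf_{\delta\to0}\mathcal F(u^\delta(t))
\le\lim_{\delta\to0}\big(\mathcal F(u_0^\delta)+W^\delta(t)\big)
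=\mathcal F(u_0)+W(t).
\]
This proves all of Theorem~\ref{th:main} except \eqref{eq:lax}.

\begin{rem}
Let $\phi\in C^1([0,1])$. By \eqref{eq:weakr} and \eqref{eq:weakp},
$\int_0^1\phi\bar r\,dx$ is Lipschitz in $t$ if $\phi(1)=0$, and
$\int_0^1\phi\bar p\,dx$ is Lipschitz in $t$ if $\phi(0)=0$. By density,
$t\mapsto\bar u(t)$ is weakly continuous in $L^2$. Outside its main theorem,
\cite{MO} states the Lipschitz property with no endpoint condition on $\phi$. We
neither use nor claim that statement.
\end{rem}

\section{Strong convergence and the Lax entropy condition}\label{sec:lax}

Corollary~\ref{cor:strong}, which is the convergence obtained in \cite{MO}, does
not identify the limit of $\eta(u^\delta)$ when $\eta$ grows quadratically,
because energy could concentrate on small sets. To exclude this we return to
\eqref{eq:ode}, now with $k\to0$. In this regime bounded entropies approximate
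$E$, and the difference measures the energy carried by large values of $u$.

\begin{lem}\label{lem:low}
For $0<k\le1$ there are adapted pairs $(\Phi_k,\Psi_k)$, with $\Phi_k$ convex in
$(r,p)$, and numbers $\varepsilon_k$, such that
\[
(E-Ck^{-2})_+\le\Phi_k\le CE,\qquad\quad|\dot\Phi_k|\le\varepsilon_k(1+E).
\]
As $k\to0$, we have $\varepsilon_k\to0$ and $\Phi_k\to0$ pointwise.
\end{lem}

\begin{proof}
Let $g(t,\cdot)$ and $h(t,\cdot)$ be the solutions of \eqref{eq:ode} with
$(g,g_r)=(1,0)$ and $(h,h_r)=(0,1)$ at $r=b(t)$. By \eqref{eq:sonin},
$|g|\le C$, $|g_r|\le Ck$ and $|h|\le C/k$. Then \eqref{eq:ode} gives
$|g_{rr}|\le Ck^2$ and $|h_{rr}|\le Ck$, whence
\begin{equation}\label{eq:gh}
|g_r|\le Ck\min(1,k|r-b|),\qquad\quad|h-(r-b)|\le Ck\,(r-b)^2 .
\end{equation}
Since $S_g=1$ at $r=b$ and $b$ is bounded, integrating the identity in
\eqref{eq:sonin} gives $S_g\le M_k^2$, where
\[
M_k:=\Big(1+C\int_\R|\tau''(\rho)|\min\big(1,k^2(1+\rho^2)\big)\,d\rho\Big)^{1/2}.
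\]
As $\tau''\in L^1$, we have $1\le M_k\le C$, and $M_k\to1$ as $k\to0$. The pair
\[
E_k:=\frac{1-g\cos kp}{k^2},\qquad J_k:=\frac{g_r\sin kp}{k^3}
\]
is adapted, by \eqref{eq:ode} and $g_r(t,b)=0$. We set
\[
(\Phi_k,\Psi_k):=M_k\,(E,J)-(E_k,J_k).
\]

\emph{Convexity and bounds.} We have
\[
D^2E_k[\xi]=g\cos kp\,(c^2\xi_1^2+\xi_2^2)+\frac{g_r}{kc}\sin kp\;(2c\,\xi_1\xi_2).
\]
Since $|2c\,\xi_1\xi_2|\le c^2\xi_1^2+\xi_2^2=D^2E[\xi]$, the Cauchy--Schwarz
inequality gives $|D^2E_k[\xi]|\le\sqrt{S_g}\,D^2E[\xi]\le M_kD^2E[\xi]$. So both
functions $M_kE\pm E_k$ are convex. They vanish at $(b,0)$ together with their
gradients, so they are nonnegative. Hence $0\le\Phi_k\le2M_kE$. Also
$\Phi_k\ge E-Ck^{-2}$, because $|g|\le C$.

\emph{Pointwise limit.} By \eqref{eq:gh}, $g\to1$ locally uniformly. Thus
\[
E_k=g\,\frac{1-\cos kp}{k^2}+\int_b^r(r-\rho)\,\tau'(\rho)\,g(t,\rho)\,d\rho
\longrightarrow E,
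\]
and $\Phi_k\to0$.

\emph{Time derivative.} The function $\dot g$ also solves \eqref{eq:ode}.
Differentiating $g(t,b(t))=1$ and $g_r(t,b(t))=0$ shows that at $r=b$ we have
$\dot g=0$ and $\dot g_r=k^2\tau'(b)b'=k^2\taubar'$. So $\dot g=k^2\taubar'h$, and
with \eqref{eq:Eder},
\[
\dot\Phi_k=-\taubar'\,\big[(M_k-1)(r-b)+(r-b)(1-\cos kp)+(r-b-h)\cos kp\big].
\]
By \eqref{eq:gh} and $|1-\cos kp|\le k|p|$, we may take
$\varepsilon_k=C(M_k-1+k)$.
\end{proof}

\begin{prop}\label{prop:L2}
The sequence $u^\delta$ converges to $\bar u$ strongly in $L^2(Q_T)^2$.
\end{prop}

\begin{proof}
Take $\eta=\Phi_k$ in \eqref{eq:balance} and drop the Hessian term, which is
nonnegative. Lemma~\ref{lem:low} and Theorem~\ref{th:energy} give
\[
\sup_{t\le T}\int_0^1\big(E(t,u^\delta)-Ck^{-2}\big)_+\,dx
\le\int_0^1\Phi_k(0,u_0^\delta)\,dx+C\varepsilon_k .
\]
Since $0\le\Phi_k\le CE$ and $u_0^\delta\to u_0$ in $L^2$, the integral on the
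right tends to $\int_0^1\Phi_k(0,u_0)\,dx$ as $\delta\to0$. This in turn tends to
$0$ with $k$, by dominated convergence. As $|u|^2\le C(1+E)$, we conclude that
\[
\lim_{R\to\infty}\ \limsup_{\delta\to0}\int_{Q_T}\big(|u^\delta|^2-R\big)_+\,dx\,dt=0 .
\]
So the sequence $|u^\delta|^2$ is uniformly integrable. Since $u^\delta\to\bar u$
in measure, Vitali's theorem applies.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th:main}]
Let $(\eta,q)$ be an entropy pair with $\eta$ convex and of at most quadratic
growth. By convexity, $\nabla\eta$ is continuous and grows at most linearly. By
\eqref{eq:pair}, $q$ is then $C^1$ and grows at most quadratically.

We have $\nabla\eta(u^\delta)\cdot u^\delta_{xx}\le\eta(u^\delta)_{xx}$ in
distributions. For smooth convex functions this is the chain rule, and it passes
to $\eta$ by mollification because $u^\delta$ is bounded. The first equality in
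\eqref{eq:production} thus gives
\[
\eta(u^\delta)_t+q(u^\delta)_x\le\delta\,\eta(u^\delta)_{xx}.
\]
By Proposition~\ref{prop:L2}, $\eta(u^\delta)\to\eta(\bar u)$ and
$q(u^\delta)\to q(\bar u)$ in $L^1(Q_T)$. Letting $\delta\to0$ proves
\eqref{eq:lax}.
\end{proof}

\end{document}
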